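\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tK}{\tilde{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A sharp locality threshold for Lin's theorem in quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin's theorem states that two almost commuting Hermitian matrices are close in operator norm to two commuting ones. For Hamiltonians of extended quantum systems, size is measured instead by an interaction norm, in which a term acting on a region of side $\ell$ carries a weight $f(\ell)$. In this work, we determine when Lin's theorem holds in such a norm on spin chains. For every non-increasing weight, we prove that the worst case distance to a commuting pair, among pairs whose commutator has size $\delta$ per site, is comparable to $\max_{n \leq 1/\delta} \sqrt{\delta n}\, f(n)$, uniformly in the length of the chain. In particular, the theorem holds if and only if $f(\ell) \to 0$. In every dimension, we construct nearest neighbor Hamiltonians with arbitrarily small commutator which stay a fixed distance from all commuting pairs when $f \equiv 1$. Thus an approximate local conservation law need not come from an exact conservation law of a nearby local Hamiltonian.
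\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
In quantum many-body theory, one often meets an extensive observable $K$ which is almost conserved by a local Hamiltonian $H$, in the sense that $[H,K]$ is small per site. Such observables control relaxation at long times \cite{KBCHH}. In the best understood examples, such as prethermal systems \cite{ADHH}, they occur because $H$ is close to a local Hamiltonian with an exact conservation law. It is natural to ask whether this is always the explanation.

Without locality, this is the problem of almost commuting matrices, which goes back to von Neumann \cite{vN} and was posed by Rosenthal and Halmos \cite{Ros,Hal}. The main results are the following.
\begin{itemize}
\item Two almost commuting Hermitian contractions are close to a commuting pair, uniformly in the dimension \cite{Lin,FR}.
\item The distance is bounded by a power of the norm of the commutator \cite{Has}, and the optimal power is $1/2$ \cite{KS}.
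\item Macroscopic averages of local observables of a spin system are asymptotically close to commuting matrices \cite{Oga}; see \cite{Her} for a quantitative case.
\end{itemize}
These results allow corrections which act on the whole system at once, so they do not say whether the commuting pair can be chosen local.

In this paper we answer that question, and in one dimension we find exactly how much locality can be kept. Let $\|\cdot\|_f$ be the interaction norm in which terms of range $\ell$ have a non-increasing weight $f(\ell)$. Stated informally, our result for spin chains is
\begin{align*}
&\text{almost commuting local Hamiltonians are always } \|\cdot\|_f\text{-close to commuting ones} \\
&\qquad \Longleftrightarrow \quad f(\ell) \to 0 \text{ as } \ell \to \infty.
\end{align*}
The borderline weight $f \equiv 1$ gives the norm which controls the interaction energy across a cut. For this weight, and hence for all growing weights, we show that the answer is negative in every dimension.

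\subsection{Technical Statement of Results}
Let $\Lambda = \{1, \dots, N\}^d$, and place a copy of $\C^q$ at each site. For $D \subseteq \Lambda$, let $\cA_D$ be the algebra of operators which act as the identity outside $D$. A \emph{cube} is a subset $Q \subseteq \Lambda$ which is a product of $d$ intervals with the same number of sites $\ell(Q)$.

\begin{definition}[Interaction norm]
\label{def:norm}
Given a weight $f : \{1,2,\dots\} \to (0,\infty)$ and $A \in \cA_\Lambda$, we set
\[
\|A\|_f := \min \Big\{ \max_{x \in \Lambda} \sum_{Q \ni x} f(\ell(Q))\, \|A_Q\| \; : \; A = \sum_Q A_Q, \ A_Q \in \cA_Q \Big\},
\]
where $Q$ runs over cubes. When $f(\ell) = \ell^\alpha$ we write $\|A\|_\alpha$.
\end{definition}
Norms of this type are standard in statistical mechanics \cite{Isr}. In one dimension, a bound on $\|\cdot\|_0$ is a bound on the surface energy, as in \cite{Ara}.

\begin{definition}[Distance to commuting pairs]
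For self-adjoint $H, K \in \cA_\Lambda$, let
\[
\dist_f(H,K) := \inf \big\{ \max ( \|\tH - H\|_f, \|\tK - K\|_f ) : \tH, \tK \in \cA_\Lambda \text{ self-adjoint}, \ [\tH,\tK] = 0 \big\}.
\]
For $d = 1$, let $D_f(\delta)$ be the supremum of $\dist_f(H,K)$ over all $N \geq 1$, all $q \geq 2$, and all self-adjoint $H,K$ with
\begin{equation}
\label{eq:hyp}
\|H\|_1 \leq 1, \qquad \|K\|_1 \leq 1, \qquad \|[H,K]\|_0 \leq \delta.
\end{equation}
\end{definition}

Our main result computes $D_f$ up to universal constants.
\begin{theorem}[Main Theorem]
\label{thm:main}
There is a universal constant $C$ such that for every non-increasing weight $f$ and every $0 < \delta \leq 1$,
\[
\frac{m_f(\delta)}{4000} \leq D_f(\delta) \leq C\, m_f(\delta), \qquad \text{where} \quad m_f(\delta) := \max_{1 \leq n \leq 1/\delta} \sqrt{\delta n}\, f(n).
\]
The lower bound already holds for nearest neighbor Hamiltonians on qubits. In particular, the following are equivalent:
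\begin{enumerate}
\item $D_f(\delta) \to 0$ as $\delta \to 0$.
\item $f(\ell) \to 0$ as $\ell \to \infty$.
\end{enumerate}
\end{theorem}
For example, if $f(\ell) = \ell^{-\beta}$ with $\beta \geq 0$, then $D_f(\delta)$ is comparable to $\delta^{\min(\beta, 1/2)}$. The lower bound comes from a counterexample which works in all dimensions.

\begin{theorem}
\label{thm:counter}
For all $d, M \geq 1$ there are nearest neighbor Hamiltonians $H,K$ on the qubit lattice $\{1,\dots,2M\}^d$, with on-site terms of norm at most $4$ and bond terms of norm at most $1$, such that
\[
\|[H,K]\|_0 \leq \frac{2}{M} \qquad \text{and} \qquad \dist_0(H,K) \geq \frac{1}{500 d}.
\]
\end{theorem}

On a chain, small changes of this pair cannot even improve the order of the commutator.
\begin{corollary}
\label{cor:rigid}
There is a universal $c > 0$ with the following property. Let $d = 1$ and let $H,K$ be as in Theorem~\ref{thm:counter}. If $\tH,\tK$ are self-adjoint and $\|\tH - H\|_0, \|\tK - K\|_0 \leq 1/1000$, then $\|[\tH,\tK]\|_0 \geq c/M$.
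\end{corollary}

\subsection{Connection with Previous Work and Discussions}
\label{sec:previous}
The closest earlier result is the theorem of Kachkovskiy and Safarov \cite{KS}, recalled in Section~\ref{sec:ks}. Applied to the whole system, it gives
\begin{equation}
\label{eq:baseline}
\dist_{-d/2}(H,K) \leq C_0 \|[H,K]\|_0^{1/2}.
\end{equation}
On chains this covers the weights $f(\ell) \leq \ell^{-1/2}$. Our upper bound reaches every weight which tends to zero, and it is a short deduction from \cite{KS}. The main new point is the lower bound. It must exclude all commuting pairs, including interacting pairs of unbounded range which share no symmetry with $H$ and $K$. We are not aware of an earlier formulation of the problem in the norms of Definition~\ref{def:norm}.

Our example is an XX chain in a magnetic field, with slowly varying couplings, together with a current operator. On one-particle states it reduces to a weighted shift. Slowly varying weighted shifts were studied by Berg \cite{Ber}, and on a half line their Fredholm index prevents approximation by normal operators \cite{BO}. No such obstruction exists for finite matrices, by Lin's theorem. We show that one reappears for the many-body operators on a finite chain. The quantity which detects it is a lattice form of the Schwinger term \cite{ML} and of the Helton--Howe trace of a commutator \cite{HH}. It is known that open boundaries destroy the odd charges of standard integrable chains \cite{GM}. That fact concerns specific Hamiltonians, whereas we need a statement about a whole neighborhood. One of our steps bounds the fluctuation of the energy of a subregion in a ground state; see \cite{AKL} for finer results of this kind.

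Theorem~\ref{thm:counter} also applies to the usual norms for interactions indexed by arbitrary sets. Suppose that $A = \sum_X A_X$ and
\[
\max_x \sum_{X \ni x} (1 + \diam X)^p \|A_X\| \leq \eta
\]
for some $p > d$, with distances taken in the supremum metric. Enclose each $X$ in a cube of side $1 + \diam X$. If this cube contains $x$, then $X$ contains a site $y$ with $|x-y| \leq \diam X$. Summing over $y$ gives $\|A\|_0 \leq C_{p,d}\, \eta$. Hence the counterexample persists for all such power law weights, and for exponential weights.

We leave two questions open. For $d \geq 2$, the estimate \eqref{eq:baseline} and Theorem~\ref{thm:counter} place the critical exponent $\alpha$ in $[-d/2, 0]$, but we do not determine it. We also do not treat perturbations which are small at each site but decay too slowly to be small in $\|\cdot\|_0$.

\section{Notation and Conventions}
\label{sec:notation}
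We write $\|\cdot\|$ for the operator norm and the Hilbert space norm, $\|\cdot\|_{\tr}$ for the trace norm, and $\tau$ for the normalized trace. Placing all of $A$ on the cube $\Lambda$, and summing over sites, give respectively
\begin{equation}
\label{eq:compare}
\|A\|_f \leq f(N) \|A\| \qquad \text{and} \qquad \|A\| \leq N^d \|A\|_0.
\end{equation}
If $A$ is self-adjoint, we take the $A_Q$ in Definition~\ref{def:norm} to be self-adjoint, by passing to Hermitian parts.

Suppose $A$ is given as a sum of \emph{terms}, each attached to a connected set called its \emph{support}. For $D \subseteq \Lambda$, let $A_{[D]}$ be the sum of the terms with support inside $D$. Let $A_{\partial D}$ be the sum of the terms whose support meets both $D$ and $D^c$. Thus
\[
A = A_{[D]} + A_{[D^c]} + A_{\partial D}.
\]

On a qubit we put $\sigma^+ = |1\ra\la 0|$, $\sigma^- = |0\ra\la 1|$ and $n = \sigma^+\sigma^-$. We call $|1\ra$ \emph{filled} and $|0\ra$ \emph{empty}. The first coordinate of a site $x$ is $x_1$, and $e = (1,0,\dots,0)$.

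\section{Almost Commuting Matrices and Locality}
\label{sec:strategy}
This section explains the two halves of the argument. Section~\ref{sec:ks} concerns the upper bound and Section~\ref{sec:wall-idea} the lower bound.

\subsection{Almost Commuting Matrices on a Block}
\label{sec:ks}
The only external result used in our proofs is the following.
\begin{theorem}[Kachkovskiy--Safarov \cite{KS}]
\label{thm:ks}
There is a universal constant $C_0$ such that for any Hermitian matrices $A,B$ of the same size there are commuting Hermitian matrices $A',B'$ with
\[
\|A - A'\| + \|B - B'\| \leq C_0 \|[A,B]\|^{1/2}.
\]
\end{theorem}
Together with \eqref{eq:compare}, this gives \eqref{eq:baseline}. On a chain we can do better by cutting into blocks of length about $1/\delta$. Each cut costs $O(1)$ in operator norm. The commutator inside each block is $O(1)$, so removing it also costs $O(1)$. Both costs can be assigned to intervals of length about $1/\delta$, where the weight is about $f(1/\delta)$.

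\subsection{Domain Walls}
\label{sec:wall-idea}
In our example, the completely filled and the completely empty states are the top and bottom eigenstates of $H$, and both are eigenstates of $K$. In the state which is filled on the left and empty on the right, $[H,K]$ has a nonzero expectation proportional to the area of the wall.

Given a nearby commuting pair, we form a similar domain wall from its own top and bottom eigenstates. We then write the expectation of its commutator as a sum of terms attached to the wall. The difficulty is that a small term of long range can have a large commutator with $H$. We overcome this by showing that, in an extremal eigenstate, the energy of a box fluctuates by at most a constant times its surface area. No spectral gap for the perturbed Hamiltonian is needed.

\subsection{Paper Organization}
Section~\ref{sec:upper} proves the upper bound in Theorem~\ref{thm:main}. Section~\ref{sec:example} defines the example and reduces all remaining claims to Proposition~\ref{prop:obstruction}. We prove that proposition in two steps: Section~\ref{sec:polar} shows that extremal eigenstates stay polarized, and Section~\ref{sec:wall} analyzes the domain wall. The supporting estimates are in Appendices~\ref{app:lemmas} and~\ref{app:comm}.

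\section{Construction of commuting approximations}
\label{sec:upper}
Throughout this section $d = 1$. We establish the following bound.
\begin{proposition}
\label{prop:upper}
Let $f$ be non-increasing, let $0 < \delta \leq 1$, and let $H,K$ satisfy \eqref{eq:hyp}. Then
\[
\dist_f(H,K) \leq \sqrt{2}\,(3 + 4C_0)\, m_f(\delta).
\]
\end{proposition}
Fix decompositions over intervals
\[
H = \sum_I H_I, \qquad K = \sum_I K_I, \qquad [H,K] = \sum_I \Theta_I
\]
which attain the norms in \eqref{eq:hyp}. We first control the commutator on a block.

\begin{lemma}
\label{lem:block}
For every interval $B \subseteq \Lambda$ we have $\|[H_{[B]}, K_{[B]}]\| \leq 2\delta |B| + 8$.
\end{lemma}
\begin{proof}
Operators on $B$ commute with operators on $B^c$, so
\begin{equation}
\label{eq:block-split}
[H,K] = [H_{[B]},K_{[B]}] + [H_{[B^c]},K_{[B^c]}] + [H_{\partial B}, K] + [H - H_{\partial B}, K_{\partial B}].
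\end{equation}
The terms of $K$ which meet $I$ have total norm at most $|I|$. Hence $\|[H_I,K]\| \leq 2|I|\|H_I\|$. Every interval contributing to $H_{\partial B}$ contains one of the two endpoints of $B$, and therefore $\|[H_{\partial B},K]\| \leq 4$. In the same way, the last term of \eqref{eq:block-split} has norm at most $4$.

Let $E_B : \cA_\Lambda \to \cA_B$ be the normalized partial trace. It is a contraction which fixes the first term on the right of \eqref{eq:block-split} and annihilates the second. Since $\tau([H,K]) = 0$,
\[
E_B([H,K]) = \sum_I E_B\big(\Theta_I - \tau(\Theta_I)\big).
\]
The summands with $I \cap B = \emptyset$ vanish, and the others have total norm at most $2\delta|B|$. Applying $E_B$ to \eqref{eq:block-split} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $n = \lfloor 1/\delta \rfloor$, so that $1/2 \leq \delta n \leq 1$. If $N < n$, then \eqref{eq:compare} and Theorem~\ref{thm:ks} give
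\[
\dist_f(H,K) \leq C_0 \sqrt{\delta N} f(N) \leq C_0\, m_f(\delta).
\]

If $N \geq n$, divide $\Lambda$ into consecutive blocks $B_1, B_2, \dots$ with $n \leq |B_j| < 2n$. By Lemma~\ref{lem:block}, the commutator on each block has norm at most $12$. Theorem~\ref{thm:ks} provides commuting self-adjoint $\tH_j, \tK_j \in \cA_{B_j}$ within $4C_0$ of $H_{[B_j]}$ and $K_{[B_j]}$, respectively. Then $\tH := \sum_j \tH_j$ and $\tK := \sum_j \tK_j$ commute.

The difference $H - \tH$ consists of three kinds of terms.
\begin{enumerate}[itemsep=1ex]
\item The operators $H_{[B_j]} - \tH_j$. Each site lies in one block, so these contribute at most $4C_0 f(n)$ to $\|H - \tH\|_f$.
\item The $H_I$ with $|I| > n$ which lie in no single block. These contribute at most $f(n)$.
\item The $H_I$ with $|I| \leq n$ which lie in no single block. Such an $I$ lies in some $B_j \cup B_{j+1}$ and contains the last site of $B_j$. For each $j$, we combine these into one term on $B_j \cup B_{j+1}$, of norm at most $1$. Each site lies in at most two such unions, so the contribution is at most $2f(n)$.
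\end{enumerate}
Thus $\|H - \tH\|_f \leq (3 + 4C_0) f(n)$, and the same holds for $K$. Finally, $f(n) \leq \sqrt{2}\, m_f(\delta)$ because $\delta n \geq 1/2$.
\end{proof}

\section{Construction of $H$ and $K$}
\label{sec:example}
From now on $q = 2$, $N = 2M$, and $d$ is arbitrary. For $0 \leq j \leq N$, put
\[
J_j := \sqrt{\min(j, N-j)/M}.
\]
Thus $0 \leq J_j \leq 1$, $J_0 = J_N = 0$ and $J_M = 1$. For sites with $x_1 < N$, define
\[
t_x := \sigma^+_{x+e}\sigma^-_x, \qquad h_x := t_x + t_x^*, \qquad k_x := i(t_x^* - t_x).
\]
We have $\|h_x\| = \|k_x\| = 1$. Our Hamiltonians are
\begin{equation}
\label{eq:HK}
H := 4\sum_x n_x + \sum_{x : x_1 < N} J_{x_1} h_x, \qquad K := \sum_{x : x_1 < N} J_{x_1} k_x.
\end{equation}

\begin{lemma}
\label{lem:comm}
We have $[h_x,k_x] = 2i(n_{x+e} - n_x)$ and
\[
[H,K] = \frac{2i}{M}\Big( \sum_{x_1 > M} n_x - \sum_{x_1 \leq M} n_x \Big).
\]
In particular, $\|[H,K]\|_0 \leq 2/M$.
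\end{lemma}
\begin{proof}
First,
\[
[t_x,t_x^*] = n_{x+e}(1 - n_x) - n_x(1 - n_{x+e}) = n_{x+e} - n_x,
\]
and $[h_x,k_x] = 2i[t_x,t_x^*]$. If $x \neq y$, then $t_x$ and $t_y^*$ either have disjoint supports or act by the same operator on their one common site. Hence they commute. The operator $T := \sum_x J_{x_1} t_x$ commutes with $\sum_x n_x$, so
\[
[H,K] = 2i[T,T^*] = 2i \sum_x \big(J_{x_1 - 1}^2 - J_{x_1}^2\big)\, n_x.
\]
The coefficient of $n_x$ in the last sum is $-1/M$ for $x_1 \leq M$ and $1/M$ for $x_1 > M$.
\end{proof}

All of our negative results follow from the next proposition.
\begin{proposition}
\label{prop:obstruction}
Let $\epsilon = 1/(500d)$. If $V,W$ are self-adjoint and $\|V\|_0, \|W\|_0 \leq \epsilon$, then $H + V$ and $K + W$ do not commute.
\end{proposition}
We assume this for the moment and deduce the results of Section~\ref{sec:intro}. Theorem~\ref{thm:counter} is immediate from Lemma~\ref{lem:comm} and Proposition~\ref{prop:obstruction}.

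\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, fix an integer $n$ with $1 \leq n \leq 1/\delta$.

Suppose $n \geq 2$. Take $d = 1$ and $M = \lfloor n/2 \rfloor \geq n/3$ in \eqref{eq:HK}, and put $\lambda = \sqrt{\delta n}/8$. We have $\|H\|_1 \leq 8$, $\|K\|_1 \leq 4$ and $2\lambda^2/M \leq \delta$. Hence $(\lambda H, \lambda K)$ satisfies \eqref{eq:hyp}. Every interval has at most $n$ sites, so $\|\cdot\|_f \geq f(n)\|\cdot\|_0$. Theorem~\ref{thm:counter} now gives
\[
D_f(\delta) \geq \lambda f(n) \dist_0(H,K) \geq \frac{\sqrt{\delta n}\, f(n)}{4000}.
\]

Suppose $n = 1$. If commuting matrices lie within $\eta$ of the Pauli matrices $\sigma^x$ and $\sigma^y$, then $2 = \|[\sigma^x,\sigma^y]\| \leq 4\eta + 2\eta^2$, so $\eta \geq 2/5$. Scaling this pair by $\sqrt{\delta/2}$ on a chain with one site gives $D_f(\delta) \geq \sqrt{\delta} f(1)/4$.

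For the final equivalence, note that for every $n_0$,
\[
\frac{1}{\sqrt{2}} \inf_n f(n) \leq m_f(\delta) \leq \max\big( \sqrt{\delta n_0}\, f(1),\, f(n_0) \big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
Suppose $C_0\|[\tH,\tK]\|^{1/2} \leq 1/1000$. By Theorem~\ref{thm:ks} and \eqref{eq:compare}, there is then a commuting pair within $1/500$ of $(H,K)$ in $\|\cdot\|_0$. This contradicts Proposition~\ref{prop:obstruction}. Hence $\|[\tH,\tK]\| > (1000 C_0)^{-2}$, and \eqref{eq:compare} gives the claim.
\end{proof}

It remains to prove Proposition~\ref{prop:obstruction}. We argue by contradiction, and assume for the rest of the paper that
\[
\tH := H + V \quad \text{and} \quad \tK := K + W \quad \text{commute}.
\]
Fix decompositions $V = \sum_Q V_Q$ and $W = \sum_Q W_Q$ which attain $\|V\|_0$ and $\|W\|_0$. The terms of $\tH$ are the on-site and bond terms in \eqref{eq:HK} together with the $V_Q$, and similarly for $\tK$. For either operator, the terms whose support contains a given site have total norm at most $7$.

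Since $\tH$ and $\tK$ commute, they have joint unit eigenvectors $\Psi_+$ and $\Psi_-$ belonging to the largest and the smallest eigenvalue of $\tH$, respectively. We denote the corresponding states by $\omega_+$ and $\omega_-$.

\section{The extremal states are polarized}
\label{sec:polar}
Here we show that $\omega_+$ is almost filled and $\omega_-$ is almost empty at every site.
\begin{proposition}
\label{prop:polar}
For every $x \in \Lambda$ we have $\omega_+(1 - n_x) \leq \epsilon^2$ and $\omega_-(n_x) \leq \epsilon^2$.
\end{proposition}
\begin{proof}
A direct calculation gives
\begin{equation}
\label{eq:lower}
[\tH, \sigma_x^-] = -4\sigma_x^- + (2n_x - 1)\big(J_{x_1 - 1}\sigma^-_{x-e} + J_{x_1}\sigma^-_{x+e}\big) + [V,\sigma_x^-],
\end{equation}
where terms involving sites outside $\Lambda$ are omitted. Here $2n_x - 1$ is unitary and $\|[V,\sigma_x^-]\| \leq 2\epsilon$.

Let $p = \max_y \|\sigma_y^-\Psi_-\|$, attained at $x$, and put $\phi = \sigma_x^-\Psi_-$. If $E$ is the smallest eigenvalue of $\tH$, then
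\[
0 \leq \la \phi, (\tH - E)\phi \ra = \la \phi, [\tH,\sigma_x^-]\Psi_- \ra \leq -4p^2 + p(2p + 2\epsilon).
\]
Hence $p \leq \epsilon$, and $\omega_-(n_y) = \|\sigma_y^-\Psi_-\|^2 \leq \epsilon^2$ for all $y$.

For $\omega_+$, let $p = \max_y \|\sigma_y^+\Psi_+\|$, attained at $x$, and put $\phi = \sigma_x^+\Psi_+$. The adjoint of \eqref{eq:lower} gives
\[
0 \geq \la \phi, [\tH,\sigma_x^+]\Psi_+ \ra \geq 4p^2 - p(2p + 2\epsilon).
\]
Again $p \leq \epsilon$, and $\omega_+(1 - n_y) = \|\sigma_y^+\Psi_+\|^2$.
\end{proof}

\section{The domain wall obstruction}
\label{sec:wall}
We now complete the proof of Proposition~\ref{prop:obstruction}. Divide the lattice into the halves $\Lambda_L = \{x_1 \leq M\}$ and $\Lambda_R = \{x_1 > M\}$. For an operator $A$ given as a sum of terms, we abbreviate
\[
A_L := A_{[\Lambda_L]}, \qquad A_R := A_{[\Lambda_R]}, \qquad A_C := A_{\partial \Lambda_L}.
\]
In particular,
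\[
H_C = \sum_{x_1 = M} h_x \qquad \text{and} \qquad K_C = \sum_{x_1 = M} k_x
\]
are each sums of $N^{d-1}$ bond terms. Our domain wall state is the product of two restrictions,
\[
\omega := \omega_+|_{\cA_{\Lambda_L}} \otimes \omega_-|_{\cA_{\Lambda_R}}.
\]
Keeping the three states fixed, we define
\begin{align*}
F_1(A,B_C) &:= \omega([A,B_C]) - \omega_+([A_L,B_C]) - \omega_-([A_R,B_C]), \\
F_2(A_C,B) &:= \omega([A_C, B_L + B_R]), \\
F(A,B) &:= F_1(A,B_C) + F_2(A_C,B).
\end{align*}
These expressions are bilinear in the families of terms of $A$ and $B$. We will prove that
\begin{align}
F(\tH,\tK) &= 0, \label{eq:F-zero} \\
|F(\tH,\tK) - F(H,K)| &\leq (490d + 16)\,\epsilon N^{d-1}, \label{eq:F-cont} \\
|F(H,K) + 2iN^{d-1}| &\leq 368\,\epsilon N^{d-1}. \label{eq:F-value}
\end{align}
Together these give $2 \leq (490d + 384)\epsilon \leq 874/500$, which is the desired contradiction.

\subsection{Vanishing of $F(\tH,\tK)$}
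Expanding the commutator, we have
\begin{equation}
\label{eq:expand}
0 = [\tH,\tK] = [\tH_L,\tK_L] + [\tH_R,\tK_R] + [\tH,\tK_C] + [\tH_C, \tK_L + \tK_R].
\end{equation}
The first term on the right acts on $\Lambda_L$, where $\omega$ agrees with $\omega_+$. Since $\Psi_+$ is an eigenvector of $\tK$, we have $\omega_+([\tH_L,\tK]) = 0$. Also $[\tH_L,\tK_R] = 0$. Therefore
\[
\omega([\tH_L,\tK_L]) = -\omega_+([\tH_L,\tK_C]).
\]
In the same way, $\omega([\tH_R,\tK_R]) = -\omega_-([\tH_R,\tK_C])$. Applying $\omega$ to \eqref{eq:expand} gives \eqref{eq:F-zero}.

\subsection{Bounding $F(\tH,\tK) - F(H,K)$}
By bilinearity,
\begin{equation}
\label{eq:four}
F(\tH,\tK) - F(H,K) = F_1(V,K_C) + F_2(H_C,W) + F_1(\tH,W_C) + F_2(V_C,\tK).
\end{equation}
A bond term of norm $1$ has a commutator of norm at most $4\epsilon$ with any partial sum of the $V_Q$ or of the $W_Q$. Hence
\begin{equation}
\label{eq:easy}
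|F_1(V,K_C)| \leq 12\epsilon N^{d-1} \qquad \text{and} \qquad |F_2(H_C,W)| \leq 4\epsilon N^{d-1}.
\end{equation}

The last two terms of \eqref{eq:four} contain perturbations of arbitrarily long range. For an operator on a cube, the commutator with $\tH$ can be as large as the volume of the cube. The next proposition replaces the volume by the surface area in the expectations that we need.

\begin{proposition}
\label{prop:surface}
Let $Q$ be a cube of side $\ell$ which meets both $\Lambda_L$ and $\Lambda_R$. Let $B \in \cA_Q$ and $b = 14 d\,\ell^{d-1}$. Then:
\begin{enumerate}[label=(\alph*),itemsep=1ex]
\item Each of $\omega([\tH_L,B])$, $\omega_+([\tH_L,B])$, $\omega([\tH_R,B])$ and $\omega_-([\tH_R,B])$ has modulus at most $6b\|B\|$.
\item Each of $\omega([\tK_L,B])$ and $\omega([\tK_R,B])$ has modulus at most $4b\|B\|$.
\item $\|[\tH_C,B]\| \leq 3b\|B\|$.
\end{enumerate}
\end{proposition}
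The proof is in Appendix~\ref{app:comm}. For such a cube, the proposition gives
\[
|F_1(\tH,W_Q)| \leq 27 b \|W_Q\| \qquad \text{and} \qquad |F_2(V_Q,\tK)| \leq 8b\|V_Q\|.
\]
The cube contains exactly $\ell(Q)^{d-1}$ sites with $x_1 = M$. Summing over the cubes which meet both halves,
\[
\sum_Q \ell(Q)^{d-1}\|W_Q\| \leq \sum_{x : x_1 = M} \ \sum_{Q \ni x} \|W_Q\| \leq \epsilon N^{d-1},
\]
and likewise for $V$. Therefore
\[
|F_1(\tH,W_C)| + |F_2(V_C,\tK)| \leq 35 \cdot 14 d\, \epsilon N^{d-1}.
\]
Combining this with \eqref{eq:easy} proves \eqref{eq:F-cont}.

\subsection{Evaluating $F(H,K)$}
The quantity $F(H,K)$ is the sum, over the $N^{d-1}$ sites with $x_1 = M$, of
\begin{equation}
\label{eq:bond}
\omega([H,k_x]) - \omega_+([H_L,k_x]) - \omega_-([H_R,k_x]) + \omega([h_x, K_L + K_R]).
\end{equation}
The four commutators act only on the sites $x - e$, $x$, $x + e$ and $x + 2e$. Their norms are at most $22$, $10$, $10$ and $4$, respectively.

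We replace $\omega_+$ by the completely filled state and $\omega_-$ by the completely empty state. We replace $\omega$ by the state which is filled on $\Lambda_L$ and empty on $\Lambda_R$. By Proposition~\ref{prop:polar} and Lemma~\ref{lem:nearly}, this changes \eqref{eq:bond} by at most $8\epsilon \cdot 46 = 368\epsilon$.

Each of the three product vectors is an eigenvector of $H_L$, $H_R$, $K_L$ and $K_R$. Commutators with these four operators therefore have expectation zero. All that remains of \eqref{eq:bond} is the expectation, in the third state, of
\[
[H_C,k_x] = [h_x,k_x] = 2i(n_{x+e} - n_x).
\]
This equals $-2i$. Summing over $x$ proves \eqref{eq:F-value}, and with it Proposition~\ref{prop:obstruction}. \qed

\appendix

\section{Technical Lemmas}
\label{app:lemmas}
In the first two lemmas,
\[
A = A_1 \otimes I + I \otimes A_2 + X
\]
acts on a finite dimensional space $\mathcal{H}_1 \otimes \mathcal{H}_2$, and $A_1$, $A_2$, $X$ are self-adjoint. We omit the identity factors.

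\subsection{Fluctuation Bound}
\begin{lemma}
\label{lem:fluct}
Let $\Psi$ be a unit eigenvector for the smallest or the largest eigenvalue of $A$. Then there is a real number $a_1$ such that $\|(A_1 - a_1)\Psi\| \leq 2\|X\|$.
\end{lemma}
\begin{proof}
Replacing $A$ by $-A$ if necessary, we may assume that $\Psi$ belongs to the smallest eigenvalue $a$. Let $a_j$ be the smallest eigenvalue of $A_j$. By the variational principle, $|a - a_1 - a_2| \leq \|X\|$. The operators $P_j = A_j - a_j$ are non-negative and commute, so $P_1^2 \leq (P_1 + P_2)^2$. Hence
\[
\|P_1\Psi\| \leq \|(P_1 + P_2)\Psi\| = \|(a - a_1 - a_2 - X)\Psi\| \leq 2\|X\|. \qedhere
\]
\end{proof}

\subsection{Reduced State Bound}
\begin{lemma}
\label{lem:reduced}
Let $\Psi$ be any unit eigenvector of $A$, and let $\rho_1$ be its reduced density matrix on $\mathcal{H}_1$. Then $\|[A_1,\rho_1]\|_{\tr} \leq 2\|X\|$.
\end{lemma}
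\begin{proof}
Let $\Pi = |\Psi\ra\la\Psi|$, and take the partial trace over $\mathcal{H}_2$ of the identity $[A,\Pi] = 0$. The partial trace of $[A_2,\Pi]$ vanishes, so
\[
[A_1,\rho_1] = -\tr_2 [X,\Pi].
\]
The partial trace does not increase the trace norm, and $\|[X,\Pi]\|_{\tr} \leq 2\|X\|$.
\end{proof}

\subsection{Nearly Polarized States}
\begin{lemma}
\label{lem:nearly}
Let $S$ be a set of at most four sites, and let $\Pi_y \in \{n_y, 1 - n_y\}$ for $y \in S$. Let $\varphi_0$ be the product state on $\cA_S$ with $\varphi_0(\Pi_y) = 1$ for all $y \in S$. If a state $\varphi$ satisfies $\varphi(1 - \Pi_y) \leq \epsilon^2$ for all $y \in S$, then
\[
|\varphi(B) - \varphi_0(B)| \leq 8\epsilon\|B\| \qquad \text{for all } B \in \cA_S.
\]
\end{lemma}
\begin{proof}
Let $\Pi = \prod_y \Pi_y$, so that $\varphi(1 - \Pi) \leq 4\epsilon^2$. The operator $B' = B - \varphi_0(B)$ satisfies $\Pi B'\Pi = 0$. Therefore
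\[
B' = (1 - \Pi)B' + \Pi B'(1 - \Pi).
\]
By the Cauchy--Schwarz inequality, each summand has expectation of modulus at most $2\epsilon\|B'\| \leq 4\epsilon\|B\|$.
\end{proof}

\section{Proof of Proposition~\ref{prop:surface}}
\label{app:comm}
We start with a counting observation. Let $D \subseteq \Lambda$ be a rectangular box with all sides at most $\ell$. A connected set which meets both $D$ and $D^c$ contains a site on one of the faces of $D$. The faces contain at most $2d\,\ell^{d-1}$ sites, and each site carries terms of total norm at most $7$. Hence, for both $\tH$ and $\tK$,
\begin{equation}
\label{eq:faces}
\text{the terms whose support meets $D$ and $D^c$ have total norm at most } b.
\end{equation}

We prove (a) and (b) for the left half. The proof for the right half is the same, with $\Psi_-$ in place of $\Psi_+$. Put $D = Q \cap \Lambda_L$ and $D' = Q \cap \Lambda_R$. A term of $\tH_L$ which does not meet $D$ does not meet $Q$, so it commutes with $B$. The same holds for $\tK_L$. By \eqref{eq:faces},
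\begin{equation}
\label{eq:reduce}
\|[\tH_L - \tH_{[D]}, B]\| \leq 2b\|B\| \qquad \text{and} \qquad \|[\tK_L - \tK_{[D]}, B]\| \leq 2b\|B\|.
\end{equation}

\subsection{Proof of (a)}
Apply Lemma~\ref{lem:fluct} to $\Psi_+$ and the decomposition
\[
\tH = \tH_{[D]} + \tH_{[D^c]} + \tH_{\partial D}.
\]
By \eqref{eq:faces}, there is a real $a$ with $\omega_+\big((\tH_{[D]} - a)^2\big) \leq 4b^2$. Let $\varphi$ be either $\omega_+$ or $\omega$. These two states agree on $\cA_D$, so the Cauchy--Schwarz inequality gives
\[
|\varphi([\tH_{[D]},B])| = |\varphi([\tH_{[D]} - a, B])| \leq 4b\|B\|.
\]
Adding \eqref{eq:reduce} proves (a).

\subsection{Proof of (b)}
Let $\rho^+$ be the reduced density matrix of $\Psi_+$ on $D$, and let $\rho^-$ be that of $\Psi_-$ on $D'$. The restriction of $\omega$ to $\cA_Q$ has density matrix $\rho^+ \otimes \rho^-$. Therefore
\[
\omega([\tK_{[D]},B]) = \tr\Big( \big([\rho^+,\tK_{[D]}] \otimes \rho^-\big) B \Big).
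\]
Since $\Psi_+$ is an eigenvector of $\tK$, Lemma~\ref{lem:reduced} and \eqref{eq:faces} give $\|[\rho^+,\tK_{[D]}]\|_{\tr} \leq 2b$. Hence $|\omega([\tK_{[D]},B])| \leq 2b\|B\|$. Adding \eqref{eq:reduce} proves (b).

\subsection{Proof of (c)}
Consider the terms of $\tH_C$ which meet $Q$. Those which also meet $Q^c$ have total norm at most $b$, by \eqref{eq:faces}. Each of the others contains one of the $\ell^{d-1}$ sites of $Q$ with $x_1 = M$. Their total norm is therefore at most $7\ell^{d-1} \leq b/2$. It follows that $\|[\tH_C,B]\| \leq 3b\|B\|$. \qed

\end{document}
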